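\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}
\newtheorem*{Notation}{Notation}
\newtheorem{Assumption}{Assumption}

\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\sH}{\mathscr H}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\nt}{{\lfloor nt\rfloor}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title[A short proof of the Hastings-Levitov fluctuation theorem]{A short proof of the fluctuation theorem for Hastings-Levitov planar growth}
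\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Silvestri's theorem that the fluctuations of HL($0$) clusters converge, in the small particle limit, to a Gaussian process of holomorphic functions on $\{|z|>1\}$ governed by the stochastic fractional heat equation. The Laurent coefficients of the logarithm of the cluster map solve an exact linear recursion whose terms are orthogonal. One second moment computation then shows that each coefficient is a damped random walk up to a negligible error, and the result follows from Donsker's theorem. The same computation gives the local fluctuations, at smaller distances from the unit circle than in the original work.
\end{abstract}

\maketitle

\section{Introduction}
The growth models of M.~Hastings and L.~Levitov \cite{HL} build a random planar cluster by composing conformal maps, one for each particle. This note concerns the model HL($0$), in which the maps are independent and identically distributed.

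Write $\bbD$ for the open unit disc, $\bbT$ for its boundary and $D_0=\{|z|>1\}\cup\{\infty\}$. A \emph{particle} is a compact connected set $P\subset\bbC\setminus\bbD$, having $1$ as a limit point, for which $D=D_0\setminus P$ is simply connected. Let $F:D_0\to D$ be the conformal isomorphism with $F(z)=e^cz+O(1)$ at infinity and $c$ real. We call $c$ the \emph{capacity} of $P$. As in \cite{S}, we suppose that $F$ extends continuously to $\bbT$, and we impose the following condition on the shape of the particle.

\begin{Assumption}\label{As}
For some $\delta>0$ we have $P\subseteq\{|z-1|\leq\delta\}$ and $1+\delta\in P$.
\end{Assumption}

\noindent
(In \cite{S} the particle is also symmetric about the real axis, which we shall not need.) Given independent random variables $\omega_1,\omega_2,\dots$, uniform on $\bbT$, put
\[
F_m(z)=\omega_mF(z/\omega_m),\qquad \Phi_m=F_1\circ\cdots\circ F_m,\qquad \Phi_0(z)=z .
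\]
The HL($0$) cluster with $m$ particles is the complement of $\Phi_m(D_0)$. J.~Norris and A.~Turner \cite{NT} proved that it is close to the disc of radius $e^{mc}$ when $c$ is small. The deviation from this disc is measured by
\[
U_m(z)=\log\frac{\Phi_m(z)}{z}-mc ,
\]
with the branch for which $U_m(\infty)=0$. V.~Silvestri \cite{S} identified the limit of $U_m$ in two regimes, and our purpose is to give a simpler proof of her results. In both regimes the particle depends on $n$ and $c\to0$ as $n\to\infty$.

\subsection*{Local fluctuations}
In the first regime the point of observation tends to the unit circle.

\begin{Theorem*}[Local fluctuations]
Suppose that $nc\to t>0$ and $|z|=e^\sigma$, where $\sigma\to0$ and $\sigma\geq c^{1/3}$. Then the real and imaginary parts of $U_n(z)/\sqrt{c\log(1/(2\sigma))}$ converge in distribution to independent standard Gaussians. Two distinct fixed directions give independent limits.
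\end{Theorem*}

The full statement is Theorem \ref{Tloc} in Appendix \ref{Aloc}.

\subsection*{Global fluctuations}
In the second regime, which is the subject of the main theorem of \cite{S}, one follows the whole function in time. Let $\sH$ be the space of holomorphic functions on $D_0$ vanishing at $\infty$, with the topology of uniform convergence on $\{|z|\geq r\}$ for every $r>1$. Take independent standard real Brownian motions $\beta_k,\beta_k'$, $k\in\bbZ\setminus\{0\}$, and let $X_k=A_k+iB_k$ be the Ornstein-Uhlenbeck processes
\begin{equation}\label{OU}
\dd X_k(t)=-|k|X_k(t)\,\dd t+\sqrt2\,\big(\dd\beta_k(t)+i\,\dd\beta_k'(t)\big),\qquad X_k(0)=0 .
\end{equation}

\begin{Theorem*}[Global fluctuations]
Suppose that $nc\to1$. Then $\cF_n(t,z)=U_{\nt}(z)/\sqrt c$ converges in distribution, in the Skorokhod space $D([0,\infty),\sH)$, to the continuous Gaussian process
\begin{equation}\label{limit}
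\cF(t,z)=\sum_{k\geq1}X_k(t)z^{-k}.
\end{equation}
This process is the holomorphic extension, given by the Cauchy integral \eqref{Cauchy}, of the distribution-valued process
\begin{equation}\label{W}
\cW(t,\vartheta)=\sum_{k\neq0}\frac{A_k(t)+iB_k(t)}{\sqrt2}\,\frac{e^{-ik\vartheta}}{\sqrt{2\pi}} ,
\end{equation}
which solves the stochastic fractional heat equation on $\bbT$.
\end{Theorem*}

The convergence is Theorem \ref{Tglob} below, and the assertions about $\cW$ are Proposition \ref{Pbd}.

The idea of the proof is as follows. Since $U_m$ is obtained from $U_{m-1}$ by composing with $F_m$ and adding an explicit function, the $k$-th Laurent coefficient of $U_m$ is an affine function of the first $k$ coefficients of $U_{m-1}$. Each term in this relation carries a different power of $\omega_m$. The terms are therefore orthogonal, and the second moments obey a closed recursion. It shows that only two terms matter: the diagonal one, which damps the coefficient by $e^{-kc}$, and the forcing, which is nearly $2c\,\omega_m^k$. All errors grow polynomially in $k$, so they can be summed against $|z|^{-k}$.

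\subsection*{Overview of related work}
Rigorous results on HL($0$) go back to S.~Rohde and M.~Zinsmeister \cite{RZ}, for particles of fixed size, and to \cite{NT} for small particles. The proof in \cite{S} rests on a high probability shape estimate from \cite{NT} and on a refined expansion of $F$, obtained using Brownian motion and comparison with an explicit particle. It finds the finite-dimensional limits by a central limit theorem for backwards martingale arrays, proves tightness from eighth moments, and finally identifies the limit through its covariance.

A second proof follows from the work of Norris, Silvestri and Turner \cite{NST1}, extended in \cite{NST2}, which is the closest to ours. They treat a much larger class of models, with feedback between the cluster and the next particle, by means of $L^p$ estimates for martingales and for multiplier operators. Our overall plan is theirs: compare $\Phi_m(z)$ with $\Phi_{m-1}(e^cz)$, discard the lower order terms, and take the limit of each Laurent coefficient. G.~Liddle and Turner \cite{LT} use related methods under capacity rescaling.

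Recursions for the Laurent coefficients of $\Phi_m$ appear in the physics literature, in B.~Davidovitch et al.\ \cite{DHOPSS}, and second moments of coefficients have been computed for whole-plane SLE and L\'evy-Loewner evolutions \cite{DNNZ,L}. The contribution of this note is to observe that for HL($0$) the exact second moment recursion, together with a short argument for a single particle, replaces all of the estimates above. We need no shape theorem, no stopping times, no moments beyond the second, no martingale central limit theorem and no separate proof of tightness. The convergence proof uses only textbook results: Koebe's one-quarter theorem \cite{D}, and Doob's inequality, Donsker's theorem and Skorokhod's representation theorem \cite{EK}.

\subsection*{Organization of the paper}
Section \ref{S2} contains the estimates for one particle, and Section \ref{S3} the recursion. Convergence to $\cF$ is proved in Section \ref{S4}. Section \ref{S5} describes the boundary process, Section \ref{S6} comments on convergence on the unit circle, and Appendix \ref{Aloc} treats local fluctuations.

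\section{Preliminary estimates}\label{S2}

\begin{Notation}
We assume $c\leq1$ from now on. The letter $C$ stands for absolute constants, and $C(T)$ for constants depending only on $T$; their values may differ between occurrences. The average of a function $g$ over $\bbT$ is written $\langle g\rangle$.
\end{Notation}

The function $F(z)/z$ is continuous and does not vanish on $\overline{D_0}$. It therefore has a logarithm $f$ with $f(\infty)=c$, holomorphic on $D_0$ and continuous on $\overline{D_0}$. On $\bbT$ we have $\Re f=\log|F|\geq0$. Define coefficients $a_k$ and $b_{j,l}$ by
\[
f(z)=c+\sum_{k\geq1}a_kz^{-k},\qquad e^{-jf(z)}=\sum_{l\geq0}b_{j,l}z^{-l}\quad(j\geq1),
\]
so that $b_{j,0}=e^{-jc}$.

\begin{Lemma}\label{Lpart}
For all $j,k\geq1$,
\begin{equation}\label{easy}
|a_k|\leq2c,\qquad |b_{j,k}|\leq2jc,\qquad \sum_{l\geq0}|b_{j,l}|^2\leq1,
\end{equation}
and
\begin{equation}\label{conc}
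|a_k-2c|\leq Ckc^{3/2}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $g=\sum_{k\geq0}g_kz^{-k}$ be holomorphic on $D_0$ and continuous on $\overline{D_0}$. For $k\geq1$ we have $\langle z^k\bar g\rangle=0$, and so
\begin{equation}\label{Car}
g_k=2\langle z^k\Re g\rangle,\qquad \Re g_0=\langle\Re g\rangle .
\end{equation}
If $\Re g\geq0$ on $\bbT$, this gives Carath\'eodory's inequality $|g_k|\leq2\Re g_0$. Since $|e^{-jf}|\leq1$ on $\bbT$, we may take $g=f$ and $g=1-e^{-jf}$, which yields the first two bounds in \eqref{easy}. The third is Parseval's identity for $e^{-jf}$.

For \eqref{conc}, consider a point $z\in\bbT$ at which $\Re f(z)>0$. Then $F(z)$ lies in $\partial D$ but not in $\bbT$, so it lies in $P$. Hence $\Re f(z)\leq\log(1+\delta)\leq\delta$, and
\[
|z-1|=\Big|\frac1z-1\Big|\leq\Big|\frac1z-\frac1{F(z)}\Big|+\Big|\frac1{F(z)}-1\Big|
\leq|1-e^{-f(z)}|+\delta\leq|f(z)|+\delta .
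\]
Moreover $\langle f^2\rangle=c^2$ by the mean value property, so that
$\langle|f|^2\rangle=2\langle(\Re f)^2\rangle-c^2\leq2\delta c$. Using \eqref{Car} and $|z^k-1|\leq k|z-1|$ we obtain
\[
|a_k-2c|=2\big|\langle(z^k-1)\Re f\rangle\big|\leq2k\big(\langle|f|^2\rangle+\delta\langle\Re f\rangle\big)\leq6k\delta c .
\]

It remains to check that $\delta\leq C\sqrt c$, for which there is a classical argument. The map $\kappa(w)=w/(1+w)^2$ is injective on $\bbD$. Thus $\phi(w)=e^c\kappa(1/F(1/w))$ is univalent on $\bbD$, with $\phi(0)=0$ and $\phi'(0)=1$, and by Koebe's theorem its image contains $\{|w|<1/4\}$. As $1+\delta\in P$, the image omits the point $e^c\kappa(1/(1+\delta))=e^c(1+\delta)/(2+\delta)^2$. Therefore
\[
e^c\geq\frac{(2+\delta)^2}{4(1+\delta)}=1+\frac{\delta^2}{4(1+\delta)},
\]
which for $c\leq1$ gives first $\delta\leq8$ and then $\delta\leq8\sqrt c$.
\end{proof}

\section{Fluctuations of the Laurent coefficients}\label{S3}
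Write $U_m(z)=\sum_{k\geq1}u_k(m)z^{-k}$, so that $u_k(0)=0$. The following proposition is the heart of the proof.

\begin{Proposition}\label{Pmain}
For all $k,m\geq1$,
\begin{equation}\label{AR}
u_k(m)=e^{-kc}u_k(m-1)+2c\,\omega_m^k+\rho_k(m),
\end{equation}
where $(\rho_k(m))_{m\geq1}$ are martingale differences for the filtration generated by $(\omega_m)_{m\geq1}$, and
\begin{equation}\label{err}
\bbE|\rho_k(m)|^2\leq C(1+mc)\,k^3c^3 .
\end{equation}
\end{Proposition}

\begin{proof}
From $\Phi_m=\Phi_{m-1}\circ F_m$ and $F_m(z)=z\exp f(z/\omega_m)$ we get
\[
U_m(z)=f(z/\omega_m)-c+U_{m-1}(F_m(z)),\qquad
F_m(z)^{-j}=\sum_{l\geq0}b_{j,l}\,\omega_m^l\,z^{-j-l}.
\]
Comparing the coefficients of $z^{-k}$ gives the exact recursion
\begin{equation}\label{rec}
u_k(m)=a_k\,\omega_m^k+\sum_{j=1}^kb_{j,k-j}\,u_j(m-1)\,\omega_m^{k-j}.
\end{equation}
The powers $\omega_m^k,\omega_m^{k-1},\dots,\omega_m^0$ are orthonormal, and $\omega_m$ is independent of $U_{m-1}$. Consequently
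\[
\bbE|u_k(m)|^2=|a_k|^2+\sum_{j=1}^k|b_{j,k-j}|^2\,\bbE|u_j(m-1)|^2 .
\]
Sum this over $k\leq K$. By the first and third bounds in \eqref{easy}, the quantity $\sum_{k\leq K}\bbE|u_k(m)|^2$ increases by at most $4Kc^2$ at each step. Hence, for all $K\geq1$ and $m\geq0$,
\begin{equation}\label{apriori}
\sum_{k\leq K}\bbE|u_k(m)|^2\leq4Kc^2m .
\end{equation}
The term $j=k$ in \eqref{rec} is $e^{-kc}u_k(m-1)$, so \eqref{AR} holds with
\[
\rho_k(m)=(a_k-2c)\,\omega_m^k+\sum_{j=1}^{k-1}b_{j,k-j}\,u_j(m-1)\,\omega_m^{k-j}.
\]
Only positive powers of $\omega_m$ occur here, so $\rho_k(m)$ has mean zero given $\omega_1,\dots,\omega_{m-1}$. Using orthogonality once more, and then Lemma \ref{Lpart} and \eqref{apriori},
\[
\bbE|\rho_k(m)|^2=|a_k-2c|^2+\sum_{j=1}^{k-1}|b_{j,k-j}|^2\,\bbE|u_j(m-1)|^2
\leq Ck^2c^3+(2kc)^2\cdot4kc^2m . \qedhere
\]
\end{proof}

\section{The fluctuation process on $\sH$}\label{S4}

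\begin{Theorem}\label{Tglob}
The series \eqref{limit} almost surely defines a continuous map $\cF:[0,\infty)\to\sH$. If $n\to\infty$ and $nc\to1$, then $\cF_n\to\cF$ in distribution on $D([0,\infty),\sH)$.
\end{Theorem}

\begin{proof}
Write $\|x\|_T=\sup_{t\leq T}|x(t)|$. For $\lambda>0$ and a c\`adl\`ag path $x$ in $\bbC$, let
\[
(\Lambda_\lambda x)(t)=x(t)-\lambda\int_0^te^{-\lambda(t-s)}x(s)\,\dd s,
\qquad\text{so that}\qquad\|\Lambda_\lambda x\|_T\leq2\|x\|_T .
\]
If $x$ is a step function or a Brownian motion started from $0$, integration by parts shows that $(\Lambda_\lambda x)(t)=\int_{(0,t]}e^{-\lambda(t-s)}\dd x(s)$. In particular $X_k=\Lambda_kM_k$ for $k\geq1$, where $M_k=\sqrt2(\beta_k+i\beta_k')$. Doob's $L^2$ inequality gives $\bbE\|X_k\|_T^2\leq64T$. So, almost surely, $\sum_kr^{-k}\|X_k\|_T<\infty$ for all $r>1$ and all $T$, which proves the first claim.

We may assume that $nc\leq2$. We have $\cF_n(t,z)=\sum_{k\geq1}X^n_k(t)z^{-k}$ with $X_k^n(t)=u_k(\nt)/\sqrt c$. Set
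\[
M^n_k=S_k^n+R_k^n,\qquad
S^n_k(t)=2\sqrt c\sum_{m\leq nt}\omega_m^k,\qquad
R^n_k(t)=\frac1{\sqrt c}\sum_{m\leq nt}\rho_k(m).
\]
Iterating \eqref{AR} gives
\begin{equation}\label{solve}
u_k(m)=\sum_{l=1}^me^{-kc(m-l)}\big(2c\,\omega_l^k+\rho_k(l)\big),
\qquad\text{that is,}\qquad
X_k^n(t)=(\Lambda_{knc}M_k^n)\big(\nt/n\big).
\end{equation}
By Doob's inequality and \eqref{err},
\begin{equation}\label{Doob}
\bbE\|S_k^n\|_T^2\leq32T,\qquad\bbE\|R_k^n\|_T^2\leq C(T)k^3c .
\end{equation}

For each $K$, the random vectors $(2\Re\omega_m^k,\,2\Im\omega_m^k)_{k\leq K}$, $m\geq1$, are i.i.d.\ and centred, with covariance matrix twice the identity. As $nc\to1$, Donsker's theorem shows that $(S^n_k)_{k\leq K}$ converges in distribution to $(M_k)_{k\leq K}$, and by \eqref{Doob} so does $(M^n_k)_{k\leq K}$. Since $K$ is arbitrary, $(M^n_k)_{k\geq1}$ converges in distribution to $(M_k)_{k\geq1}$ in the Polish space $D([0,\infty),\bbC)^{\bbN}$. By Skorokhod's representation theorem, we can realise these sequences on one probability space so that the convergence is almost sure. On that space define $X^n_k$, and hence $\cF_n$, by \eqref{solve}; this does not change their laws.

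Each $M_k$ is continuous, so $\|M_k^n-M_k\|_T\to0$ almost surely. Since $(\lambda,t)\mapsto(\Lambda_\lambda M_k)(t)$ is also continuous,
\[
\|X_k^n-X_k\|_T\leq2\|M_k^n-M_k\|_T+\sup_{t\leq T}\big|(\Lambda_{knc}M_k)(\nt/n)-(\Lambda_kM_k)(t)\big|\longrightarrow0
\]
almost surely. On the other hand, \eqref{solve} and \eqref{Doob} give, uniformly in $n$,
\begin{equation}\label{dom}
\bbE\|X_k^n-X_k\|_T^2\leq C(T)k^3 .
\end{equation}
Thus $\bbE\|X_k^n-X_k\|_T$ tends to $0$ for each $k$, by uniform integrability, and is at most $C(T)k^{3/2}$. By dominated convergence, for all $T>0$ and $r>1$,
\[
\bbE\sup_{t\leq T}\,\sup_{|z|\geq r}|\cF_n(t,z)-\cF(t,z)|\leq\sum_{k\geq1}r^{-k}\,\bbE\|X_k^n-X_k\|_T\longrightarrow0 .
\]
So $\cF_n\to\cF$ in probability in $\sH$, locally uniformly in time, which implies the second claim.
\end{proof}

\begin{Remark}
For $s\leq t$ and $k\geq1$ we have $\bbE[X_k(t)\overline{X_k(s)}]=2(e^{-k(t-s)}-e^{-k(t+s)})/k$. Summing over $k$,
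\begin{equation}\label{cov}
\bbE\big[\cF(t,z)\overline{\cF(s,w)}\big]=2\log\frac{1-e^{-(t+s)}/(z\bar w)}{1-e^{-(t-s)}/(z\bar w)},
\qquad\bbE\big[\cF(t,z)\cF(s,w)\big]=0 .
\end{equation}
This is the covariance found in \cite[Section 4]{S}. The limit theorems at one point and on one circle in \cite[Sections 3 and 4]{S} follow from Theorem \ref{Tglob} by restriction.
\end{Remark}

\section{The boundary process}\label{S5}
For $s>0$, let $H^{-s}$ be the Hilbert space of distributions $g=\sum_{k\neq0}g_ke^{ik\vartheta}$ on $\bbT$ for which $\|g\|_{H^{-s}}^2=\sum_{k\neq0}|k|^{-2s}|g_k|^2$ is finite. In this section white noises are complex and have their constant spatial mode removed.

\begin{Proposition}\label{Pbd}
For every $s>0$, the series \eqref{W} defines a continuous process in $H^{-s}$, and
\begin{equation}\label{Cauchy}
\cF(t,z)=\frac1{\sqrt\pi}\int_{-\pi}^\pi\frac{e^{i\vartheta}}{z-e^{i\vartheta}}\,\cW(t,\vartheta)\,\dd\vartheta,\qquad|z|>1,
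\end{equation}
the integral being a distributional pairing. The process $\cW$ solves
\[
\partial_t\cW=-(-\Delta)^{1/2}\cW+\sqrt2\,\xi,\qquad\cW(0,\cdot)=0,
\]
for a space-time white noise $\xi$. As $t\to\infty$, $\cW(t,\cdot)$ converges in distribution in $H^{-s}$ to the log-correlated field $(-\Delta)^{-1/4}W$, where $W$ is a white noise on $\bbT$.
\end{Proposition}

\begin{proof}
It is enough to take $s\leq1$. From \eqref{OU},
\[
\bbE|X_k(t+h)-X_k(t)|^2\leq\frac{4(1-e^{-|k|h})}{|k|}\leq4h^s|k|^{s-1}.
\]
Hence $\bbE\|\cW(t+h)-\cW(t)\|_{H^{-s}}^2\leq Ch^s\sum_{k\geq1}k^{-1-s}$. The increments being Gaussian, their $2p$-th moments are $O(h^{sp})$ for every $p\geq1$, and Kolmogorov's criterion gives continuity. Formula \eqref{Cauchy} follows from $e^{i\vartheta}/(z-e^{i\vartheta})=\sum_{k\geq1}e^{ik\vartheta}z^{-k}$.

Put $e_k(\vartheta)=e^{-ik\vartheta}/\sqrt{2\pi}$. The operator $(-\Delta)^{1/2}$ multiplies $e_k$ by $|k|$, so the equation for $\cW$ is the system \eqref{OU}, with $\xi=\partial_t\sum_{k\neq0}(\beta_k+i\beta_k')e_k/\sqrt2$. Finally, write $W=\sum_{k\neq0}\zeta_ke_k$, where the $\zeta_k$ are independent rotation invariant complex Gaussians with $\bbE|\zeta_k|^2=1$. Then $\cW(t,\cdot)$ has the law of $\sum_{k\neq0}(1-e^{-2|k|t})^{1/2}|k|^{-1/2}\zeta_ke_k$, which converges in mean square in $H^{-s}$ to $\sum_{k\neq0}|k|^{-1/2}\zeta_ke_k=(-\Delta)^{-1/4}W$.
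\end{proof}

\begin{Remark}
Up to the relabelling $k\mapsto-k$, \eqref{W} is the process $\cW$ of \cite{S}. There its extension is written with the Poisson kernel. Read literally, this gives a harmonic function containing frequencies of both signs, which is not holomorphic. The Cauchy kernel in \eqref{Cauchy} is the reading that gives a process in $\sH$, and \eqref{cov} confirms that it is the limit obtained in \cite{S}. The trace of $\cF$ on $\bbT$ is $2\sqrt\pi$ times the negative frequency part of $\cW$.
\end{Remark}

\section{Further developments}\label{S6}
It is asked in \cite[Section 6]{S} whether the boundary values of $\cF_n$ converge against a larger class of test functions than the one obtained there, and ultimately in Sobolev spaces of every negative order. Our proof answers the first part. For $s>2$, the bound \eqref{dom} makes the tails of $\sum_kk^{-2s}\|X^n_k-X_k\|_T^2$ small in $L^1$, uniformly in $n$, while each term tends to $0$ almost surely. So $\cF_n|_\bbT$ converges in distribution to $\sum_{k\geq1}X_k(t)e^{-ik\vartheta}$ on $D([0,\infty),H^{-s})$, and all smooth test functions are allowed. Reaching every $s>0$ would need a better dependence on $k$ than \eqref{dom} provides, and we do not prove it here.

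\appendix
\section{Local fluctuations}\label{Aloc}

\begin{Theorem}\label{Tloc}
Let $n\to\infty$, $nc\to t\in(0,\infty)$ and $\sigma\to0$, with $\sigma\geq c^{1/3}$. Let $z=e^{\sigma+ia}$ and $w=e^{\sigma+ib}$, where $a$ and $b$ may depend on $n$, $|a-b|\leq\pi$, and
\[
\frac{\log(\sigma+|a-b|)}{\log\sigma}\longrightarrow\gamma\in[0,1].
\]
Then
\[
\frac{\big(U_n(z),U_n(w)\big)}{\sqrt{c\log(1/(2\sigma))}}\longrightarrow(\cN_1,\cN_2)
\]
in distribution, where $(\Re\cN_1,\Re\cN_2)$ and $(\Im\cN_1,\Im\cN_2)$ are independent centred Gaussian vectors, each with unit variances and covariance $\gamma$.
\end{Theorem}

\begin{proof}
By \eqref{solve}, $U_n(z)=V(z)+\sum_{k\geq1}\varepsilon_kz^{-k}$, where
\[
V(z)=\sum_{m=1}^n2c\sum_{k\geq1}\big(e^{-c(n-m)}\omega_m/z\big)^k,\qquad
\varepsilon_k=\sum_{m=1}^ne^{-kc(n-m)}\rho_k(m).
\]
Comparison with an integral gives
\begin{equation}\label{Riem}
0\leq c\sum_{l=0}^{n-1}e^{-2kcl}-\frac{1-e^{-2knc}}{2k}\leq c ,
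\end{equation}
and so $\bbE|\varepsilon_k|^2\leq C(t)(k^3c^3+k^2c^2)$ for large $n$, by Proposition \ref{Pmain}. Multiplying every $\omega_m$ by the same $\zeta\in\bbT$ preserves their joint law and, by \eqref{rec}, multiplies $\varepsilon_k$ by $\zeta^k$. The $\varepsilon_k$ are therefore orthogonal, and
\[
\bbE|U_n(z)-V(z)|^2=\sum_{k\geq1}e^{-2k\sigma}\bbE|\varepsilon_k|^2\leq C(t)\big(c^3\sigma^{-4}+c^2\sigma^{-3}\big)\leq C(t)\,c .
\]
The same holds at $w$. As $\log(1/(2\sigma))\to\infty$, we may replace $U_n$ by $V$.

Now $V(z)$ and $V(w)$ are sums over $m$ of independent centred terms, each of modulus at most $2c/\sigma=o(\sqrt c)$. We have $\bbE[V(z)V(w)]=0$. With $q=1/(z\bar w)$, \eqref{Riem} gives
\[
\frac1c\,\bbE\big[V(z)\overline{V(w)}\big]=4c\sum_{k\geq1}q^k\sum_{l=0}^{n-1}e^{-2kcl}
=2\log\frac{1-e^{-2nc}q}{1-q}+O(c/\sigma)
=2\log\frac1{\sigma+|a-b|}+O(1),
\]
because $|1-q|$ is comparable to $\sigma+|a-b|$. These formulas with $a=b$ also give the variances. The Lindeberg central limit theorem completes the proof.
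\end{proof}

\begin{Remark}
The corresponding result in \cite[Appendix A]{S} assumes $\sigma\gg\delta^{1/3}(\log(1/\delta))^{1/2}$. Since $c$ is comparable to $\delta^2$ \cite{NT}, that range is contained in ours. The two-point covariance stated there needs a correction. When $(a-b)/(2\sigma)\to\alpha<\infty$, the two limits evaluated there as $1/(1+\alpha^2)$ and $\alpha/(1+\alpha^2)$ are equal to $1$ and $0$, in agreement with Theorem \ref{Tloc}. When $\alpha=\infty$, the first limit is $\gamma$, which need not vanish.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{DHOPSS} B.~Davidovitch, H.~G.~E. Hentschel, Z.~Olami, I.~Procaccia, L.~M. Sander and E.~Somfai, \emph{Diffusion limited aggregation and iterated conformal maps}, Phys. Rev. E \textbf{59} (1999), 1368--1378.

\bibitem{DNNZ} B.~Duplantier, T.~P.~C. Nguyen, T.~T.~N. Nguyen and M.~Zinsmeister, \emph{The coefficient problem and multifractality of whole-plane SLE and LLE}, arXiv:1211.2451.

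\bibitem{D} P.~L. Duren, \emph{Univalent Functions}, Springer, 1983.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{HL} M.~B. Hastings and L.~S. Levitov, \emph{Laplacian growth as one-dimensional turbulence}, Physica D \textbf{116} (1998), 244--252.

\bibitem{LT} G.~Liddle and A.~Turner, \emph{Scaling limits and fluctuations for random growth under capacity rescaling}, arXiv:1907.09321.

\bibitem{L} I.~Loutsenko, \emph{SLE$_\kappa$: correlation functions in the coefficient problem}, arXiv:1201.4381.

\bibitem{NST1} J.~Norris, V.~Silvestri and A.~Turner, \emph{Scaling limits for planar aggregation with subcritical fluctuations}, Probab. Theory Related Fields \textbf{185} (2023), 185--250.

\bibitem{NST2} J.~Norris, V.~Silvestri and A.~Turner, \emph{Stability of regularized Hastings-Levitov aggregation in the subcritical regime}, Comm. Math. Phys. \textbf{405} (2024), article 74.

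\bibitem{NT} J.~Norris and A.~Turner, \emph{Hastings-Levitov aggregation in the small-particle limit}, Comm. Math. Phys. \textbf{316} (2012), 809--841.

\bibitem{RZ} S.~Rohde and M.~Zinsmeister, \emph{Some remarks on Laplacian growth}, Topology Appl. \textbf{152} (2005), 26--43.

\bibitem{S} V.~Silvestri, \emph{Fluctuation results for Hastings-Levitov planar growth}, Probab. Theory Related Fields \textbf{167} (2017), 417--460. Section numbers and our comments on formulas refer to the preprint, arXiv:1506.04728.

\end{thebibliography}

\end{document}
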